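\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Bound monopoles of arbitrary Higgs mass\\ in Brans-Dicke theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that SU(2) Yang-Mills-Higgs theory coupled to Brans-Dicke gravity has static, globally regular, asymptotically flat monopoles of all charges up to any prescribed $n$, with strictly subadditive masses, when the Brans-Dicke parameter $\omega$ is close to $-3/2$. This holds for every gravitational coupling if the Higgs mass is zero or small. It holds for \emph{every} Higgs mass if the gravitational coupling exceeds a power of the Higgs-to-gauge-boson mass ratio. The attractive phase, so far seen numerically and only for light Higgs bosons, therefore extends to arbitrarily heavy ones. We also show that the maximal gravitational coupling diverges as $\omega\to-3/2$, while the binding energy remains a non-zero fraction of the mass. No symmetry is imposed on the fields.
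\end{abstract}

\section{Introduction}

Magnetic monopoles are the pointlike defects of a spontaneously broken gauge symmetry. The basic example is the 't Hooft-Polyakov solution of SU(2) Yang-Mills-Higgs (YMH) theory \cite{thooft}. In flat space, the magnetic repulsion of like-charged monopoles is cancelled by Higgs exchange if the Higgs field is massless \cite{bps,manton}. It prevails if the Higgs field is massive \cite{kkt}.

Gravity adds an attractive force, whose strength is measured by a dimensionless coupling $\alpha$. Regular monopoles are found only up to a maximal value of $\alpha$ \cite{bfm}, so the available attraction is limited. Hartmann, Kleihaus and Kunz \cite{hkk} found numerically that monopoles bind in Einstein gravity when the Higgs mass parameter $\beta$ is below about $0.21$. Brihaye and Hartmann \cite{bh} obtained the same limit with an additional dilaton. Recent computations in Starobinsky gravity show that the repulsion at large $\beta$ is weakened but persists \cite{df}. In flat space, binding has been obtained numerically by adding higher-order kinetic terms \cite{nrt}.

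In Brans-Dicke theory \cite{bd}, the spherically symmetric monopole was studied by Tamaki, Maeda and Torii \cite{tmt}. Hartmann \cite{hartmann} then computed axially symmetric multimonopoles. She found an attractive phase for $\beta=0$, $0.1$ and $0.2$, a maximal coupling which grows as $\omega$ decreases, and a binding energy which goes to zero, together with the mass, at $\omega=-3/2$.

All these results on binding are numerical. The existence proofs for gravitating monopoles known to us assume spherical symmetry and hence unit charge. They treat infinite Higgs mass \cite{bfm}, or vanishing Higgs mass and weak Einstein gravity \cite{oliynyk}.

Here we prove existence and binding for higher charges, including a range of parameters in which binding has not been seen before. As $\omega\to-3/2$ at fixed $\alpha$, the metric decouples but the Brans-Dicke scalar does not. What remains is a gauged sigma model with hyperbolic target, which we treat non-perturbatively in $\alpha$ and $\beta$. Section II sets up the theory. Section III contains the theorem and its proof, and Section IV discusses its scope.

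\section{SU(2) Brans-Dicke-Yang-Mills-Higgs theory}

\subsection{The Lagrangian}

We use the Einstein frame Lagrangian of \cite{tmt,hartmann},
\[
\mathcal L=\frac{R}{16\pi G}-\frac12(\partial\Psi)^2
-\kappa\Big[\frac14F^2+\frac12e^{-2\sigma}(D\Phi)^2+\frac\lambda4e^{-4\sigma}(\Phi^2-\eta^2)^2\Big],
\]
with $\kappa=(2\omega+3)/(2\omega+4)$ and $\sigma=\sqrt{4\pi G/(2\omega+3)}\,\Psi$. With gauge coupling $e$, the usual parameters are $\alpha=\sqrt{4\pi G}\,\eta$ and $\beta=\sqrt\lambda/e$. We put
\[
\ep=2\omega+3>0,\qquad a=\frac{\alpha}{\sqrt{1+\ep}},\qquad \phi=\Phi/\eta,
\]
and measure lengths in units of $a/(e\eta)$ and the gauge potential in units of $\eta/a$. Up to a constant factor the Lagrangian becomes
\begin{equation}\label{L}
\frac{R}{4\ep}-\frac14F^2-\frac12(\partial\sigma)^2-\frac{a^2}2e^{-2\sigma}(D\phi)^2-V,
\qquad V=\frac{\beta^2a^4}{4}e^{-4\sigma}(1-|\phi|^2)^2,
\end{equation}
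where $D=\partial+A\times$. Newton's constant is now $\ep/4\pi$. A solution of (\ref{L}) with ADM mass $M$ has energy
\begin{equation}\label{units}
E=\frac{\kappa M}{4\pi a}
\end{equation}
in the units $4\pi\eta/e$ of \cite{hartmann}.

\subsection{Static Ansatz}

The matter fields are static with $A_t=0$, and $B_i=\frac12\epsilon_{ijk}F_{jk}$. The metric on $\mathbb R\times\mathbb R^3$ is
\[
ds^2=-e^{2U}dt^2+e^{-2U}\hat g,\qquad \hat g=(1+v)^2e^{h},\qquad e^{2U}=(1+v)(1+w),
\]
with $h$ symmetric and traceless. Write $z=(v,w,h)$. The field equations are the Euler-Lagrange equations of
\begin{equation}\label{static}
\frac1{4\ep}\int\big(-\hat R+2|dU|_{\hat g}^2\big)\sqrt{\hat g}+\cH_z,\qquad
\cH_z=\int\frac12c^{ij}S_{ij}+\frac{1+w}2(e^h)_{ij}B_i\cdot B_j+c_0V,
\end{equation}
where
\[
c=(1+v)e^{-h},\qquad c_0=\frac{(1+v)^2}{1+w},\qquad
S_{ij}=\partial_i\sigma\partial_j\sigma+a^2e^{-2\sigma}D_i\phi\cdot D_j\phi .
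\]
The variables are chosen so that only the potential term of $\cH_z$ is nonlinear in $v$.

At $z=0$ we obtain the energy of the \emph{limit model},
\[
\cH=\tfrac12I_B+\tfrac12I_S+I_V,\qquad I_B=\int|B|^2,\quad I_S=\int S,\quad I_V=\int V,
\]
with $S=S_{ii}$. We denote its density by $\mathsf e$.

The scalars take values in hyperbolic four-space. Define
\begin{gather*}
\xi=e^{-\sigma}\phi,\qquad \hat\phi=\phi/|\phi|,\qquad \sinh\rho=a|\xi|,\qquad \sinh\rho_\infty=a,\\
e^{2\tau}=\frac{e^{2\sigma}+a^2|\phi|^2}{1+a^2}.
\end{gather*}
Then
\begin{equation}\label{S}
S=|\nabla\sigma|^2+a^2|D\xi+\xi\nabla\sigma|^2
=|\nabla\rho|^2+\sinh^2\!\rho\,|D\hat\phi|^2+\cosh^2\!\rho\,|\nabla\tau|^2 .
\end{equation}

\subsection{Boundary conditions}

Let $\cC$ be the set of $u=(A,\xi,\sigma)\in H^1_{\rm loc}(\mathbb R^3)$ with
\[
\sigma\ge0,\qquad |\phi|\le1,\qquad \sigma\in L^6,\qquad 1-|\xi|\in L^6,\qquad \cH(u)<\infty .
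\]
This set does not depend on $a$. By (\ref{S}), the Kato inequality and the Sobolev inequality, the energy controls $\|\nabla\sigma\|_2$, $\|D\xi\|_2$, $\|\sigma\|_6$ and $\|1-|\xi|\|_6$.

The magnetic charge
\[
N(u)=\frac1{4\pi}\int D_i\xi\cdot B_i
\]
is an integer \cite{groisser}. Let $m_k$ be the infimum of $\cH$ at charge $k$. We have $m_{-k}=m_k$ and $m_0=0$, and the trial fields in Section III D show that $m_k<\infty$. Four elementary facts will be used repeatedly.

(F1) If $\zeta\in L^6$ and $D\zeta\in L^2$, then $\int D_i\zeta\cdot B_i=0$. This follows from the Bianchi identity and a cutoff at infinity. Hence $\xi$ may be replaced by $\xi+\zeta$ in the formula for $N$.

(F2) The replacement $\phi\to\phi/\max(1,|\phi|)$, followed by $\sigma\to\max(\sigma,0)$ at fixed $\phi$, increases neither $V$ nor the quadratic form $S_{ij}$. So the inequalities in the definition of $\cC$ never obstruct a variation. We call $u$ \emph{critical} if $\cH_z$ is stationary under smooth compactly supported variations of $(A,\xi,\sigma)$. Minimizers at fixed charge are critical.

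(F3) Put $\Theta=\rho\hat\phi$. Then $|D\Theta|^2\le S$ by (\ref{S}), and $\int D_i\Theta\cdot B_i=4\pi\rho_\infty N$ by (F1). This gives the Bogomol'nyi bound $m_k\ge4\pi|k|\rho_\infty$.

(F4) A dilation by $\ell$ multiplies $I_B$, $I_S$, $I_V$ by $\ell^{-1}$, $\ell$, $\ell^3$. Minimizers of $\cH$ therefore satisfy $I_B=I_S+6I_V$, and so $\cH=I_S+4I_V$.

\section{Analytical results}

\begin{theorem}
For every $n\ge2$ there are a number $\nu_n$ and a function $\beta_n(\alpha)>0$ with the following property. Suppose that $\alpha>0$, $\beta\ge0$ and
\begin{equation}\label{hyp}
\beta<\beta_n(\alpha)\qquad\text{or}\qquad \alpha\ge(2+\beta)^{\nu_n}.
\end{equation}
Then there is $\ep_0=\ep_0(n,\alpha,\beta)>0$ such that, for $0<2\omega+3<\ep_0$, the full field equations have a smooth, static, horizon-free, asymptotically flat solution of each charge $k=1,\dots,n$. The energies of these solutions satisfy
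\begin{equation}\label{bind}
E(j+k)<E(j)+E(k)\qquad(j,k\ge1,\ j+k\le n).
\end{equation}
Moreover
\begin{equation}\label{asym}
E(k)=(2\omega+3)\Big[\frac{m_k}{4\pi\alpha}+O\big(\sqrt{2\omega+3}\,\big)\Big],
\end{equation}
where the $m_k$, evaluated at $a=\alpha$, obey $m_{j+k}<m_j+m_k$ in the same range.
\end{theorem}

Subsections A--D show that the limit model has strictly bound ground states. The scheme is that of concentration-compactness \cite{lions}. Its use for monopoles, and the comparison with widely separated clusters, go back to Taubes \cite{taubes}. Subsections E and F restore the metric.

We use Uhlenbeck's theorems \cite{uhlenbeck} in the following form. On balls whose radius depends only on a bound for $\|B\|_2$, there is a gauge with $\dv A=0$ and $\|A\|_{H^1}\le C\|B\|_2$. A sequence of connections on $\mathbb R^3$ with bounded $\|B\|_2$ has a subsequence which converges weakly in $H^1_{\rm loc}$ after gauge transformations.

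\subsection{Splitting of the charge}

\begin{lemma}\label{split}
Let $u_j\in\cC$ have charge $k$ and bounded energy. Along a subsequence there are finitely many mutually diverging sequences of points $x_j^l$ such that the translates $u_j(\cdot+x^l_j)$ converge weakly in $H^1_{\rm loc}$, up to gauge, to fields $u^l\in\cC$ with
\[
\sum_lN(u^l)=k,\qquad \sum_l\cH(u^l)\le\liminf\cH(u_j).
\]
\end{lemma}

\begin{proof}
We first localize the charge of a single $u$ of bounded energy. Let $\chi=\xi+\zeta$, where $\zeta$ minimizes $\int|D(\xi+\zeta)|^2+|\zeta|^2$. Then $D^2\chi=\zeta$. Projection onto the unit ball shows that $|\chi|\le1$. The norms $\|D\chi\|_2$, $\|\zeta\|_2$, $\|\zeta\|_6$ and $\|1-|\chi|\|_6$ are bounded.

In any local gauge with $A$ bounded in $H^1$,
\[
\Delta\chi=\zeta-2A_i\times\partial_i\chi-(\dv A)\times\chi-A_i\times(A_i\times\chi).
\]
The right side is bounded in $L^{3/2}$. Hence $\nabla\chi$ is locally bounded in $L^3$, and then $\chi$ is locally bounded in $H^2$. In particular $|\chi|$ is uniformly H\"older continuous. The $L^6$ bound now implies that $\{|\chi|\le3/4\}$ is covered by a bounded number of unit balls.

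Let $\hat\chi$ be a smooth equivariant function of $\chi$ which equals $\chi/|\chi|$ for $|\chi|\ge1/2$. The divergence of the 't Hooft field
\[
\hat\chi\cdot B_k-\tfrac12\epsilon_{kij}\,\hat\chi\cdot(D_i\hat\chi\times D_j\hat\chi)
\]
is
\[
q=(1-|\hat\chi|^2)D_k\hat\chi\cdot B_k+(\hat\chi\cdot B_k)(\hat\chi\cdot D_k\hat\chi)-3\det D\hat\chi .
\]
It vanishes where $|\chi|>1/2$. The second term of the 't Hooft field is integrable, so its divergence integrates to zero. Together with (F1) this gives $\int q=4\pi N(u)$.

For the sequence $u_j$, pass to a subsequence and group the covering balls into clusters of bounded diameter whose mutual distances diverge. Choose $x_j^l$ in the $l$-th cluster. After translation and gauge transformation, $u_j$ converges weakly in $H^1_{\rm loc}$ and $\chi_j$ converges weakly in $H^2_{\rm loc}$. Thus $\hat\chi_j$ converges locally uniformly, $D\hat\chi_j$ converges strongly in $L^3_{\rm loc}$, and $B_j$ converges weakly in $L^2_{\rm loc}$.

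The integral of $q_j$ over the cluster therefore converges to $\int q^l$. The limit $\chi^l$ differs from $\xi^l$ by a field as in (F1), so $\int q^l=4\pi N(u^l)$. This proves the charge identity. The energy inequality is lower semicontinuity on disjoint large balls.
\end{proof}

For $k\ne0$ define the gap
\[
\delta_k=\inf\Big\{\sum_lm_{k_l}\Big\}-m_k ,
\]
where the infimum runs over all ways of writing $k$ as a sum of two or more non-zero integers of either sign. By (F3), only finitely many of these sums $\sum m_{k_l}$ lie below any given level. Lemma \ref{split} has the following consequence.

\medskip\noindent
(C) \emph{If $\delta_k>0$, every sequence of charge $k$ with $\limsup\cH<m_k+\delta_k$ has a weak limit of charge $k$, up to a subsequence, translations and gauge transformations. In particular $m_k$ is attained.}

\subsection{Regularity and the far field}

\begin{lemma}\label{reg}
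Let $z$ be small in $C^{1/2}(\mathbb R^3)$, and let $u\in\cC$ be critical for $\cH_z$ with $\cH(u)\le K$. Then $\sigma$ is bounded, and $(A,\phi,\sigma)$ is bounded in $C^{1,\theta}$ in local Coulomb gauges, for some $\theta>0$. The bounds depend only on $K$, $\beta$ and a compact interval of positive numbers containing $a$. In particular $\|\mathsf e\|_\infty\le C$, and $\mathsf e\to0$, $\sigma\to0$, $|\phi|\to1$ at infinity. If $z$ is smooth with bounded derivatives, so is $u$ in these gauges.
\end{lemma}

\begin{proof}
Varying $\sigma$ at fixed $\xi$ gives
\begin{equation}\label{tau}
-\partial_i\big(c^{ij}(1+a^2|\xi|^2)\partial_j\tau\big)=c_0\beta^2a^4e^{-4\sigma}(1-|\phi|^2).
\end{equation}
This is a uniformly elliptic equation with bounded right side, and $\|\tau\|_6\le C$. By the De Giorgi-Nash-Moser theorem, $\tau$ is bounded and H\"older continuous. Hence $\sigma\le\tau+\frac12\ln(1+a^2)$ is bounded.

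Varying $\phi$ gives
\begin{equation}\label{phi}
-D_i\big(c^{ij}e^{-2\sigma}D_j\phi\big)=c_0\beta^2a^2e^{-4\sigma}(1-|\phi|^2)\phi .
\end{equation}
In a Coulomb gauge this is a linear system whose components have the same uniformly elliptic principal part. Its first-order coefficients are in $L^6$, its zeroth-order coefficients are in $L^3$, and its source is bounded. Solutions of such systems are H\"older continuous \cite[Ch.~7]{lu}.

Consequently $e^{2\sigma}=(1+a^2)e^{2\tau}-a^2|\phi|^2$ is H\"older continuous. Two applications of the $L^p$ estimates to (\ref{phi}) give $\nabla\phi\in L^3_{\rm loc}$ and then $\nabla\phi\in L^6_{\rm loc}$.

The Yang-Mills equation has the schematic form
\[
\Delta A=\partial\big(O(z)\,\partial A+O(1)AA\big)+O(|A||B|)+O(|D\phi|).
\]
Starting from $A\in H^1$, it gives $A\in W^{1,3}$ and then $A\in W^{1,6}\subset C^{1/2}$ on smaller balls. Schauder estimates for the three equations give the $C^{1,\theta}$ bounds, and higher bounds when $z$ is smooth. The limits at infinity follow from uniform continuity and integrability.
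\end{proof}

Outside a large ball choose, locally, a gauge in which $\hat\phi$ is constant. Write $A=A^\parallel\hat\phi+W$ with $W\perp\hat\phi$, so that $|W|=|D\hat\phi|$. The closed two-form $b=dA^\parallel$ is globally defined there and has flux $4\pi N$. In flat space we regard it as a vector field. Put
\[
s=\rho_\infty-\rho\quad\text{if }\beta=0,\qquad s=\sigma\quad\text{if }\beta>0 .
\]

\begin{lemma}\label{far}
In the smooth case of Lemma \ref{reg}, $W$ decays exponentially together with its covariant derivatives. If $\beta>0$, so does $1-|\phi|$. If $\beta=0$, then $\tau\equiv0$. Both $\Delta_{\hat g}s$ and $d(e^{2U}{*b})$ decay exponentially. If $z=0$, there is a constant $\Sigma$, the scalar charge, such that with $r=|x|$
\begin{equation}\label{multipole}
s=\frac\Sigma r+O(r^{-2}),\qquad \nabla s=-\frac{\Sigma x}{r^3}+O(r^{-3}),\qquad b=\frac{Nx}{r^3}+O(r^{-3}).
\end{equation}
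\end{lemma}

\begin{proof}
The field strength has a part $F^\parallel=b+W\wedge W$ along $\hat\phi$ and a transverse part $F^\perp=d_{A^\parallel}W$. The Higgs term gives $W$ the squared mass $a^2|\xi|^2$, which tends to $a^2$.

Test the Yang-Mills equation with $f^2W$, where $f$ is a bounded Lipschitz function supported far out. The term $f^2F^\parallel\cdot(W\wedge W)$ is absorbed by the mass term, because $F\to0$. Hence
\[
\int f^2\big(|F^\perp|^2+|W|^2\big)\le C\int|\nabla f|^2|W|^2 .
\]
Take $f$ to be a fixed cutoff times $\min(e^{\mu r},L)$, with $\mu$ small, and let $L\to\infty$. This gives exponential decay in $L^2$. Interpolation with the uniform derivative bounds makes the decay pointwise.

For $\beta>0$, the component of (\ref{phi}) along $\hat\phi$ is an equation for $1-|\phi|\in L^2$ with a positive mass term and a source $O(|W|^2)$. The same argument applies to it. Varying $\sigma$ at fixed $\phi$ gives
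\begin{equation}\label{sigma}
-\partial_i(c^{ij}\partial_j\sigma)=a^2e^{-2\sigma}c^{ij}D_i\phi\cdot D_j\phi+4c_0V,
\end{equation}
and the right side is now exponentially small.

For $\beta=0$, testing (\ref{tau}) with $\tau$ gives $\tau=0$. The equation for $\rho$ then has a source $O(|W|^2)$.

Since $c^{ij}=\sqrt{\hat g}\,\hat g^{ij}$, these are the claims about $s$. The claim about $b$ is the component of the Yang-Mills equation along $\hat\phi$. Finally, (\ref{multipole}) is the multipole expansion for exponentially localized sources.
\end{proof}

\subsection{Interaction of two ground states}

\begin{lemma}\label{glue}
Let $u_1,u_2$ minimize $\cH$ at charges $k_1,k_2$, and suppose that $\Sigma_l>|k_l|$ for $l=1,2$. Then $m_{k_1+k_2}<m_{k_1}+m_{k_2}$.
\end{lemma}

\begin{proof}
Call a field \emph{abelian} in a region if $W=0$ there and, in addition, $\tau=0$ (for $\beta=0$) or $|\phi|=1$ (for $\beta>0$). Its energy density is then $\frac12|\nabla s|^2+\frac12|b|^2$.

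We first truncate each $u_l$. Radial integration from infinity shows that the remainder of $b$ in (\ref{multipole}) is the curl of a field of size $O(r^{-2})$. In the shell $\ell/2<r<\ell$ we cut off this field, the remainder of $s$, and the exponentially small fields.

The terms linear in the change of $s$ and $b$, paired with the Coulomb fields, integrate to zero because $1/r$ is harmonic. The energy therefore changes by $O(\ell^{-3})$. The new field is abelian for $r\ge\ell$, with $s=\Sigma_l/r$ and $b=k_lx/r^3$. Its energy in this region is $2\pi(\Sigma_l^2+k_l^2)/\ell$.

Place the two cores $r\le\ell$ at points $x_1,x_2$ a distance $d=\ell^2$ apart, and let $\Omega$ be their complement. Put $G_l=1/|x-x_l|$. Let $f_l$ be a cutoff which equals $1$ near the $l$-th core, vanishes for $|x-x_l|\ge2\ell$, and has gradient $O(1/\ell)$. On $\Omega$ take the abelian field with
\begin{align*}
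s&=s_0-s_1, & s_0&=\Sigma_1G_1+\Sigma_2G_2, & s_1&=f_1\Sigma_2G_2+f_2\Sigma_1G_1,\\
b&=b_0-b_1, & b_0&=-\nabla(k_1G_1+k_2G_2), & b_1&=\curl(f_1\vartheta_2+f_2\vartheta_1).
\end{align*}
Here $\vartheta_2=O(\ell/d^2)$ is a vector potential of $-k_2\nabla G_2$ near $x_1$, and $\vartheta_1$ is defined symmetrically.

Near each boundary sphere, $s$ and $b$ agree with the fields of the adjacent core. Collars of the spheres are simply connected, so the connections agree there up to gauge. We obtain an element of $\cC$ of charge $k_1+k_2$.

Green's formula and the mean value property give, with errors $O(\ell/d^2)$,
\begin{align*}
\tfrac12\int_\Omega|\nabla s_0|^2&=\frac{2\pi(\Sigma_1^2+\Sigma_2^2)}\ell+\frac{4\pi\Sigma_1\Sigma_2}d, &
\int_\Omega\nabla s_0\cdot\nabla s_1&=\frac{8\pi\Sigma_1\Sigma_2}d,\\
\tfrac12\int_\Omega|b_0|^2&=\frac{2\pi(k_1^2+k_2^2)}\ell+\frac{4\pi k_1k_2}d, &
\int_\Omega b_0\cdot b_1&=0 .
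\end{align*}
The last identity holds because $G_l$ is constant on the $l$-th sphere, through which the other monopole sends no net flux. The integrals of $|\nabla s_1|^2$ and $|b_1|^2$ are also $O(\ell/d^2)$. The total energy is therefore
\[
m_{k_1}+m_{k_2}-\frac{4\pi(\Sigma_1\Sigma_2-k_1k_2)}{d}+O(d^{-3/2}).
\]
For large $d$ this is less than $m_{k_1}+m_{k_2}$.
\end{proof}

\begin{lemma}\label{induct}
Suppose that every minimizer of charge $k\ne0$ with $m_k\le\Lambda$ satisfies $\Sigma>|k|$. Then $\delta_k>0$ for every $k\ne0$ with $m_k\le\Lambda$.
\end{lemma}

\begin{proof}
By (F3) there are finitely many such $k$, and we use induction on the value of $m_k$. If $\delta_k\le0$, there is a decomposition $k=\sum k_l$ into at least two non-zero terms with $\sum m_{k_l}\le m_k$. Choose one with the fewest terms.

Each $m_{k_l}$ is smaller than $m_k$, so it is attained, by the induction hypothesis and (C). By Lemma \ref{glue}, merging $k_1$ and $k_2$ strictly lowers the sum. By minimality only one non-zero term can remain, and that term is $k$. This gives $m_k<m_k$, a contradiction.
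\end{proof}

\subsection{The attractive phase of the limit model}

\begin{proposition}
There are $\nu_n$ and $\beta_n(a)>0$ such that $\delta_1,\dots,\delta_n>0$ whenever $\beta<\beta_n(a)$ or $a\ge(2+\beta)^{\nu_n}$.
\end{proposition}

\begin{proof}
\emph{Massless Higgs field.} Let $\beta=0$, and let $u$ be a minimizer of charge $k\ne0$. Then $\tau=0$.

We claim that (F3) is strict for $u$. Equality would give $B=\pm D\Theta$ and, since $\sinh\rho>\rho$ for $\rho>0$, also $\Theta\times D\Theta=0$. Solutions of the Bogomol'nyi equation are real analytic in suitable gauges \cite{jt}. Near a point where $\Theta\ne0$ the section $\hat\phi$ is parallel. By analyticity it extends to a parallel unit section on the simply connected space $\mathbb R^3$, and $\Theta$ is everywhere a multiple of this section. The multiplier is bounded and harmonic, hence constant. This contradicts $k\ne0$ and proves the claim.

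The function $\rho^2$ is smooth, and the field equation gives
\[
\tfrac12\Delta\rho^2=|\nabla\rho|^2+\rho\sinh\rho\cosh\rho\,|D\hat\phi|^2\ge S .
\]
Integrating and using (F4), we find
\[
4\pi\rho_\infty\Sigma\ge I_S=m_k>4\pi\rho_\infty|k| .
\]
By Lemma \ref{induct}, all $\delta_k$ are positive and all $m_k$ are attained, for every $a>0$.

\emph{Light Higgs field.} Cutting off $s$ at a large radius changes the energy of a $\beta=0$ minimizer by an arbitrarily small amount, and makes $1-|\phi|$ compactly supported. Hence $m_k(\beta)\to m_k(0)$ as $\beta\to0$. Since $m_j(\beta)\ge m_j(0)$ for every $j$,
\[
\delta_k(\beta)\ge\delta_k(0)-\big(m_k(\beta)-m_k(0)\big).
\]
This is positive for $k\le n$ and small $\beta$, which defines $\beta_n(a)$.

\emph{Arbitrary Higgs mass.} Put
\[
t=\ln a,\qquad L=\ln(2+\beta),\qquad T=t+L,
\]
and assume $t\ge2L$. Then $\rho_\infty\ge t\ge1$ and $T\le2t$. Below, $C_n$ denotes constants which depend only on $n$.

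\emph{(i) Lower bound.} Let $\gamma_k$ be the value of $m_k/(4\pi|k|)$ at $\beta=0$, $\rho_\infty=1$. We have just shown that $\gamma_k>1$.

Take a $\beta=0$ minimizer with $\rho_\infty\ge1$. Replace $\rho$ by $\rho/\rho_\infty$, and dilate space by the factor $\rho_\infty$. Since $\sinh(\rho/\rho_\infty)\le(\sinh\rho)/\rho_\infty$, the new field has energy at most $m_k(0)/\rho_\infty$ in the model with $\rho_\infty=1$. As $V\ge0$, it follows for every $\beta$ that
\begin{equation}\label{lower}
m_k\ge4\pi\gamma_k|k|\,t .
\end{equation}

\emph{(ii) Upper bound.} Fix a smooth unit vector field $\hat\phi(x/r)$ whose degree corresponds to charge $k$. Fix a smooth connection which equals $-\hat\phi\times d\hat\phi$ for $r\ge1$, and shrink it by the factor $T$. Then $I_B\le C_kT$, and $D\hat\phi=0$ for $r\ge1/T$.

Let $|\phi|$ rise linearly from $0$ to $1$ on $1/T\le r\le2/T$, and put $\sigma=\min(T,2/r)$. Wherever $|\phi|<1$ we have $a^2e^{-2\sigma}\le1$ and $\beta^2a^4e^{-4\sigma}\le1$. Hence $I_S\le CT$ and $I_V\le CT^{-3}$. Therefore
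\[
\Lambda:=\max_{1\le k\le n}m_k\le C_nT .
\]
By (F3), the inequality $m_k\le\Lambda$ forces $|k|\le C_n$. Let $\gamma>1$ be the smallest $\gamma_k$ in this finite range. It depends only on $n$.

\emph{(iii) The height of $\sigma$.} Let $u$ be a minimizer of charge $k\ne0$ with $m_k\le\Lambda$. On the set $O=\{\tau>L+1\}$ we have $e^{2\sigma}\ge a^2(e^{2\tau}-1)$, and hence $\sigma\ge T$. By the Sobolev inequality,
\[
|O|\le T^{-6}\|\sigma\|_6^6\le CT^{-6}\Lambda^3\le C_n .
\]
On $O$ the right side of (\ref{tau}) is at most $1$, while its coefficient $1+a^2|\xi|^2$ is at least $1$. Stampacchia's maximum estimate \cite{stampacchia}, whose constant depends only on this lower bound, gives $\tau\le L+1+C|O|^{2/3}$. Thus
\begin{equation}\label{sup}
\sup\sigma\le t+L+C_n .
\end{equation}

\emph{(iv) The scalar charge.} Let $j\ge0$ be the right side of (\ref{sigma}). Then $\int j=4\pi\Sigma$ and $\int|\nabla\sigma|^2=\int\sigma j$. By (F4),
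\[
m_k=I_S+4I_V=\int(1+\sigma)j\le4\pi\Sigma\,(1+\sup\sigma).
\]
Combining this with (\ref{lower}) and (\ref{sup}), we obtain
\[
\frac{\Sigma}{|k|}\ge\frac{\gamma\,t}{t+L+C_n}.
\]
Since $L\ge\ln2$, the right side exceeds $1$ as soon as $t\ge\nu_nL$, with $\nu_n\ge2$ depending only on $n$. Lemma \ref{induct} completes the proof.
\end{proof}

\subsection{Restoring the metric}

Fix $\alpha$ and $\beta$ as in (\ref{hyp}), and fix $1\le k\le n$. From now on $\cH$, $m_k$ and $\delta_k>0$ refer to $a=\alpha$, whereas $\cH_z$ contains $a=\alpha/\sqrt{1+\ep}$. The densities of $\cH_z$ and $\cH$ agree up to a factor $1+O(|z|+\ep)$. Constants may now depend on $n$, $\alpha$ and $\beta$.

The minimizers of $\cH$ are not known to be non-degenerate, so we cannot appeal to the implicit function theorem. Instead we maximize over the conformal mode $v$ and minimize over all other fields.

Let $X$ be the Hilbert space of functions in $L^6$ with finite norm
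\[
\|z\|^2=\|\nabla z\|_2^2+\|\Delta z\|_2^2 .
\]
This norm controls $\|z\|_{C^{1/2}}$, and $\|\nabla z\|_{L^q}$ for $2\le q\le6$. Let $\Gamma$ denote the Christoffel symbols of $\hat g$, and put $Z^l=\hat g^{ij}\Gamma^l_{ij}$. We write the gravitational part of (\ref{static}) in first-order form and add a harmonic gauge term, in the manner of DeTurck \cite{deturck}:
\[
\cG(z)=\int\Big[\hat g^{ij}\big(\Gamma^l_{ij}\Gamma^m_{lm}-\Gamma^l_{im}\Gamma^m_{jl}\big)+\tfrac12|Z|_{\hat g}^2+2|dU|_{\hat g}^2\Big]\sqrt{\hat g}.
\]

For $\hat g=\delta+y$, the quadratic part of the first two terms is $\int\frac14|\nabla y|^2-\frac18|\nabla\operatorname{tr}y|^2$. Inserting $y=2v\delta+h$ and $2U=v+w$ at linear order, we get
\begin{gather*}
\cG(z)=Q(z)+\int\mathcal R(z)(\nabla z,\nabla z),\\
Q(z)=\int\tfrac14|\nabla h|^2+\tfrac12|\nabla w|^2+\nabla v\cdot\nabla w-|\nabla v|^2 .
\end{gather*}
Here $\mathcal R(z)$ is a quadratic form which depends smoothly on $z$ and vanishes at $z=0$.

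Write $p=(w,h)$, and restrict $v$ and $p$ to closed balls of a small radius $r_0$ in $X$. Define
\[
\cF(v,p,u)=\frac{\cG(z)}{4\ep}+\cH_z(u),\qquad J(p,u)=\sup_{\|v\|\le r_0}\cF(v,p,u).
\]
We fix $r_0$ small first, and then take $\ep$ small.

\medskip
\emph{Step 1: $J$ has a minimizer at charge $k$.} For small $r_0$ we have $\cG(0,p)\ge0$ and $\cG(v,0)\le-\frac12\|\nabla v\|_2^2$. Hence
\[
J(p,u)\ge\big(1-C(r_0+\ep)\big)\cH(u),\qquad \inf J\le\big(1+C(r_0+\ep)\big)m_k .
\]
For small $r_0$ and $\ep$, a minimizing sequence therefore has $\limsup\cH(u_j)<m_k+\min(\delta_k,1)$.

The functional $J$ is invariant under translations and gauge transformations. By (C), we may assume that $u_j$ converges weakly to some $u$ of charge $k$. We may also assume that $p_j\to p$ weakly in $X$, and hence locally uniformly.

For fixed $v$, the density of $\cF$ is convex in $\nabla p$, $B$, $D\xi$ and $\nabla\sigma$. Its part quadratic in $\nabla p$ is positive, and so is its matter part. The terms linear in $\nabla p_j$ converge, since their coefficients converge strongly in $L^2$. So $\cF(v,\cdot,\cdot)$ is lower semicontinuous along the sequence, and so is the supremum $J$. Thus $(p,u)$ is a minimizer.

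\medskip
\emph{Step 2: variational inequalities.} We have $\|\nabla z\|_3\le Cr_0$. Also $\|V\|_{3/2}\le C$, because $V$ is bounded and has bounded integral. The H\"older and Sobolev inequalities give
\[
4\ep\,\partial_v^2\cF[\psi,\psi]\le-(2-Cr_0-C\ep)\|\nabla\psi\|_2^2\le-\|\nabla\psi\|_2^2 .
\]
Thus $\cF(\cdot,p,u)$ has a unique maximizer $v$ on the ball. Every maximizing sequence converges to $v$ in the norm $\|\nabla\cdot\|_2$ and, by interpolation, uniformly.

We now use Danskin's argument \cite{danskin}. Let $(p_t,u_t)$, $t\ge0$, be a compactly supported variation of $u$, or a segment from $p$ to another point of its ball. By (F2), $J(p_t,u_t)\ge J(p,u)$. Choose $v_t$ attaining $J(p_t,u_t)$ to within $t^2$. Then $v_t$ is a maximizing sequence for $\cF(\cdot,p,u)$ as $t\to0$, and
\[
-t^2\le\cF(v_t,p_t,u_t)-\cF(v_t,p,u)=t\,\dot\cF(v_t)+O(t^2).
\]
The derivative $\dot\cF$ along the variation is continuous under the convergence $v_t\to v$. Hence $\dot\cF(v)\ge0$.

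It follows that $u$ is critical for $\cH_z$, where $z=(v,p)$. For all $v'$ and $p'$ in the balls we also have
\begin{equation}\label{vi}
\partial_v\cF[v'-v]\le0,\qquad \partial_p\cF[p'-p]\ge0 .
\end{equation}
Lemma \ref{reg} now bounds the energy density $\mathsf e$ in $L^1\cap L^\infty$, uniformly in $\ep$.

\medskip
\emph{Step 3: the constraints on $z$ are inactive.} The Euler-Lagrange expression of $4\ep\cF$ with respect to $z$ equals that of $Q$ plus
\[
O\big(|z||\nabla^2z|+|\nabla z|^2+\ep\,\mathsf e\big).
\]
This remainder has $L^2$ norm at most $C(\|z\|^2+\ep)$.

Use (\ref{vi}) first with $(v',p')=0$. Then use it with $(v',p')=e^{t\Delta}(v,p)$, which lies in the balls, divide by $t$ and let $t\to0$. This gives
\[
\partial_z\cF[(-v,p)]\le0,\qquad \partial_z\cF[(\Delta v,-\Delta p)]\le0 .
\]
The mixed term of $Q$ cancels in both expressions, so that
\[
\partial_zQ[(-v,p)]\ge\tfrac12\|\nabla z\|_2^2,\qquad
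\partial_zQ[(\Delta v,-\Delta p)]\ge\tfrac12\|\Delta z\|_2^2 .
\]
Adding the two inequalities, we get $\frac12\|z\|^2\le C\|z\|^3+C\ep\|z\|$. Since $r_0$ is small,
\begin{equation}\label{small}
\|z\|\le C\ep .
\end{equation}

For small $\ep$, both $v$ and $p$ are therefore interior points, and $\partial_z\cF=0$. This is an elliptic system whose principal part is close to the non-degenerate one of $Q$. Its source $O(|\nabla z|^2+\ep\,\mathsf e)$ lies in $L^3$. The $L^p$ and Schauder estimates, alternated with Lemma \ref{reg}, show that $z$ and $u$ are smooth with bounded derivatives. The local Coulomb gauges define a smooth bundle over $\mathbb R^3$, which is trivial, so $u$ is smooth in a global gauge.

\medskip
\emph{Step 4: the gauge term vanishes.} This term involves only $\hat g$, so the equations for $U$ and $u$ are the true ones. Let $\mathcal E_{ij}$ be $4\ep$ times the variational derivative of (\ref{static}) with respect to $\hat g$. Diffeomorphism invariance and the other field equations give $\hat\nabla^i\mathcal E_{ij}=0$. The equation we have solved says that
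\[
\mathcal E_{ij}=\partial_{(i}Z_{j)}-\tfrac12\delta_{ij}\dv Z+O\big(|z||\nabla Z|+|\nabla z||Z|\big).
\]
Since $Z\in H^1$, we may test the conservation law with $Z$. Using $\|\nabla z\|_3\|Z\|_6\le C\ep\|\nabla Z\|_2$, we find
\[
0=\int\mathcal E^{ij}\,\hat\nabla_iZ_j\sqrt{\hat g}\ \ge\ \big(\tfrac12-C\ep\big)\|\nabla Z\|_2^2 .
\]
Hence $Z=0$ and $\mathcal E=0$.

We have obtained a smooth solution of all the field equations, with charge $k$. By (\ref{small}), its spatial metric is complete and its lapse is bounded away from zero.

\subsection{Asymptotic flatness and the mass}

By Lemma \ref{far}, outside a ball $e^{2U}{*b}$ equals a gradient $d\mu$ up to an exponentially small form. Since $d\mu$ is bounded and square integrable, we can normalize $\mu\to0$ at infinity. Put $Y=(\hat g-\delta,U,s,\mu)$, so that $Y\to0$.

The coordinates are harmonic. With $P=\hat g^{ij}\partial_i\partial_j$, the field equations therefore give
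\[
|PY|\le C|\nabla Y|^2+Ce^{-cr}
\]
for some $c>0$. At large $r$, where $Y$ is small, this implies $P|Y|^{6/5}\ge-Ce^{-cr}$ wherever $Y\ne0$. There we also have $Pr^{-9/10}\le-c\,r^{-29/10}$. The maximum principle gives $|Y|\le Cr^{-3/4}$.

Apply interior estimates on balls of radius $r/2$. The quadratic term is absorbed by the interpolation inequality $\|\nabla Y\|_{2q}^2\le C\|Y\|_\infty\|Y\|_{W^{2,q}}$ on the rescaled balls. We obtain $\nabla Y=O(r^{-7/4})$ and $\nabla^2Y=O(r^{-11/4})$. Hence $\Delta Y=O(r^{-7/2})$, and
\[
Y=\frac{Y_0}r+O(r^{-3/2}),
\]
with the corresponding expansion for $\nabla Y$.

Let $y_{ij}$ be the metric components of the constant $Y_0$. The condition $Z=0$ requires $y_{ij}=\frac12\delta_{ij}\operatorname{tr}y$, so $y=0$. The metric thus has the Schwarzschild form at order $1/r$, with $U\simeq-\ep M/(4\pi r)$, where $M$ is the ADM mass.

Integrating the equation $\Delta_{\hat g}U=\ep\,(e^{2U}|B|_{\hat g}^2-2e^{-2U}V)$ and using (\ref{small}) gives
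\begin{equation}\label{komar}
M=I_B-2I_V+O(\ep).
\end{equation}

To evaluate this, let $u_0$ minimize $\cH$ at charge $k$. Its density $\mathsf e_0$ lies in $L^{6/5}$ by Lemma \ref{reg}. Therefore
\[
J(p,u)\le J(0,u_0)\le m_k+C\ep+\sup_{v'}\Big(C\|\mathsf e_0\|_{6/5}\|\nabla v'\|_2-\frac{\|\nabla v'\|_2^2}{8\ep}\Big)\le m_k+C\ep .
\]
On the other hand, $J(p,u)\ge\cF(0,p,u)\ge(1-C\ep)\cH(u)$ by (\ref{small}). So $m_k\le\cH(u)\le m_k+C\ep$.

The energy of the dilated field,
\[
H(\ell)=\frac{I_B}{2\ell}+\frac{\ell I_S}2+\ell^3I_V,
\]
is at least $m_k$ for every $\ell$. Its second derivative is bounded near $\ell=1$. It follows that $H'(1)=O(\sqrt\ep)$. Since $I_B-2I_V=H(1)-H'(1)$, equation (\ref{komar}) becomes
\[
M=m_k+O(\sqrt\ep).
\]
With (\ref{units}) this is (\ref{asym}). The Proposition gives $m_j+m_k-m_{j+k}\ge\delta_{j+k}>0$, so (\ref{bind}) holds for small $\ep$. This proves the Theorem. \hfill$\square$

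\section{Conclusions and Summary}

We have constructed gravitating multimonopoles in Brans-Dicke theory and shown that they are bound against every splitting into solutions of smaller positive charge from the same family. To leading order in $2\omega+3$, the masses being compared are the absolute minima of the limit model in their charge sectors. Three consequences go beyond the numerical picture of \cite{hartmann}.

First, the attractive phase has no upper limit in the Higgs mass. For every $\beta$ and $n$, the Theorem supplies $\alpha$ and $\omega$ at which $E(n)<nE(1)$. This contrasts with the limit $\beta\approx0.21$ found in Einstein and dilaton gravity \cite{hkk,bh}. The mechanism is visible in Section III D. Raising the Brans-Dicke field to $\sigma\approx\ln\alpha+\ln(2+\beta)$ in the core switches off the Higgs potential there, at a cost which is only logarithmic in $\beta$. The scalar charge of a ground state then exceeds its magnetic charge.

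Second, let $\alpha_{max}(n,\beta,\omega)$ be the supremum of the couplings for which a regular static solution of charge $n$ exists. Then
\[
\alpha_{max}(n,\beta,\omega)\to\infty\qquad\text{as }\omega\to-3/2,
\]
for every $n$ and $\beta$. The growth seen in \cite{tmt,hartmann} is thus unbounded.

Third, under (\ref{hyp}) the binding energy per unit charge, $\Delta=E(1)-E(n)/n$, vanishes exactly linearly in $2\omega+3$, and
\[
\frac{\Delta}{E(1)}\to1-\frac{m_n}{n\,m_1}>0 .
\]
Measured against their own mass, the monopoles remain bound in the limit.

The result has limitations. The constants $\nu_n$, $\beta_n$ and $\ep_0$ are not computed, and the proof does not reach large $\omega$, which is the range allowed by solar system tests. We have not shown that our solutions are axially symmetric or that they lie on the numerically computed branches. Binding here is an inequality between masses, as in \cite{hartmann}; dynamical stability is not established. It would be interesting to follow these solutions to larger $\omega$ and to find where, for a given large $\beta$, the attractive phase ends.

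\end{document}
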